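\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[State sums of all orders]{State sums of all orders\\ for knots in Seifert fibrations\\ and for fronts on orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tchernov constructed a Vassiliev invariant of order one of knots in a Seifert fibration as a sum over the double points of the projection. We show that sums of this kind, taken over sets of at most $n$ double points of a knot with a base point, give exactly the Vassiliev invariants of order at most $n$. This holds for every $n$, every Seifert fibration and every Abelian group of values. The same is proved for wave fronts on surfaces and orbifolds.

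For oriented fibrations we also give a closed formula for a series of invariants, one in each order, which needs neither a base point nor a quotient of the group of values.
\end{abstract}
\maketitle

The proofs are collected in Section~\ref{proofs}.

All maps are smooth and all knots are oriented. In a Seifert fibration $\pi:N\to F$ the space $N$ is connected, and each interior fiber has a neighborhood which is a fibered solid torus. Thus $F$ is a surface with isolated cone points, and circle bundles are included. Boundary is allowed. Compactness and orientability are not assumed unless stated.

Invariants take values in an arbitrary Abelian group $\Lambda$. An invariant has \emph{order $\le n$} if its alternating sum over the resolutions of any singular knot with $n+1$ transverse double points is zero.

\section{Introduction}

In~\cite{T1} Tchernov split a knot $K$ in a Seifert fibration into two loops $\mu_v^\pm$ along the fiber over each double point $v$ of $\pi(K)$. He proved that
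$$S_K=\sum_v\bigl([\mu_v^+]-[\mu_v^-]\bigr)$$
is an invariant of order one with values in a quotient of $\Z[H_1(N)]$. Adding terms that count cusps, he obtained an invariant of wave fronts on orbifolds.

The invariant $S_K$ is not universal even in order one. Formulas for the universal invariant of order one were later found for fronts on orientable surfaces other than $S^2$~\cite{T2}, and for framed knots in oriented circle bundles over oriented surfaces other than $S^2$ and $T^2$~\cite{Ch}. In higher orders the closest results known to us concern the Hopf fibration. Shumakovitch~\cite{Sh} expressed the invariant of order two through Turaev's shadow. Burri~\cite{Bu} and Goussarov~\cite{Go} showed that, for a fixed projection, Vassiliev invariants are polynomials in the gleams.

Here we remove the restrictions on the order and on the fibration. We choose a base point on the knot and label each double point by a sign and by the homotopy class of a loop. Theorem~\ref{main} says that an invariant has order $\le n$ if and only if it is a sum, over the sets of at most $n$ double points, of weights depending on their labeled chord diagrams. Theorem~\ref{fronts} says the same for fronts on any orbifold, with weights that may also depend on the numbers of positive and negative cusps. For the Hopf fibration the weights can be taken polynomial, so every classical Vassiliev invariant has a finite shadow formula (Theorem~\ref{hopf}).

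If $F$ has boundary, the labels can be taken in $\pi_1(N)$. In general they lie in the fundamental group of the complement of one fiber. Proposition~\ref{sharp} shows that the theorem fails if this fiber is put back.

The model for Theorem~\ref{main} is Goussarov's theorem on long knots in $\R^3$ \cite{GPV,Ro}. We borrow two ideas from its proof: comparing a diagram with a descending one, and sliding a singular point back along the knot. In a Seifert fibration, however, a double point has no upper branch, infinitely many knots share a projection, and an isotopy may cross exceptional fibers. Our substitute for a descending diagram is a tangle that is almost horizontal for a flat connection.

Theorem~\ref{explicit} gives explicit invariants $S_K^n$ of all orders that continue the formula for $S_K$. They are analogues for Seifert fibrations of the invariants of Grishanov and Vassiliev~\cite{GV} in thickened surfaces, and were also suggested by Turaev's skein coproduct~\cite{Tu}. For Gauss diagrams with labels in a group see also Mortier~\cite{Mo}.

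\section{State sums}
\subsection{Preliminary constructions}

Let $\pi:M\to B$ be a Seifert fibration with $\p B\ne\emptyset$. Fix an open arc $J\subset\p M$ which $\pi$ maps diffeomorphically onto an arc of $\p B$, and put $G=\pi_1(M,J)$. Choose a lift $\tilde J$ of $J$ to the universal covering $\tilde M$. Then $G$ acts on $\tilde M$, and the lift of a loop $g$ starting on $\tilde J$ ends on $g\tilde J$. Let $f\in G$ be the class of a fiber through $J$, oriented in some way.

The universal covering $P$ of the orbifold $B$ is a simply connected surface~\cite{Sc}. We orient it. The group $G/\<f\>$ acts properly on $P$, and freely on the points that do not lie over cone points. We need the following standard fact.

\begin{lem}\label{flat}
One can identify $\tilde M$ with $P\times\R$ so that the lines $p\times\R$ cover the fibers, $f(p,z)=(p,z+1)$, and each $g\in G$ acts by
$$g(p,z)=(gp,\ s_gz+c_g),\qquad s_g=\pm1,\quad c_g\in\R.$$
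\end{lem}

\begin{defin}
A \emph{tangle} with $k$ arcs is an embedding $T$ of $I_k=\bigcup_{i=1}^k[2i-1,2i]$ into $M$ which meets $\p M$ transversally, exactly at its ends, and has all its ends on $J$. Isotopies may slide the ends along $J$. The order of the $2k$ ends on $J$ is the \emph{pattern} of $T$. The classes of the arcs in $G$ are denoted by $a_1,\dots,a_k$. We write $\tilde T(t)=(p(t),z(t))$ for the lift in which every arc starts on $\tilde J$.

A tangle or a knot is \emph{generic} if it misses the exceptional fibers and its projection is an immersion whose only multiple points are transverse double points.
\end{defin}

\subsection{Types of sets of double points}

Let $v$ be a double point of the projection of a generic tangle, and let $v'<v''$ be its preimages in $I_k$. There is a unique $g=g_v\in G$ with
\begin{equation}\label{label}
gp(v'')=p(v'),\qquad 0<s_gz(v'')+c_g-z(v')<1.
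\end{equation}
Let $\eps_v=\pm1$ be the orientation of the frame $(\dot p(v'),g_v\dot p(v''))$.

In other words, $g_v$ is the class of the loop that follows $T$ from $J$ to $T(v')$, goes along the fiber in the positive direction to $T(v'')$, and follows $T$ backwards to $J$. The orientations of $B$ and of the fiber are transported from $J$ to $T(v')$ along $T$.

\begin{defin}
Let $A$ be a set of double points of $\pi(T)$, possibly empty. Its \emph{type} $\<T,A\>$ consists of the pattern, the classes $a_i$, and the chord diagram formed by the pairs $\{v',v''\}$, $v\in A$, with the labels $(\eps_v,g_v)$. Chord diagrams are taken up to increasing reparametrization of each interval.

A function $V$ on generic tangles is a \emph{state sum of degree $\le n$} if there is a $\Lambda$-valued \emph{weight} $w$ on the set of types such that
$$V(T)=\sum_{|A|\le n}w\<T,A\>\quad\text{for all }T.$$
\end{defin}

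\begin{emf}\label{product}
The type of a set determines the types of its subsets. Hence the product of an integer state sum of degree $\le i$ and a state sum of degree $\le j$ is a state sum of degree $\le i+j$.
\end{emf}

\subsection{Anchored knots}

Let $\pi:N\to F$ be any Seifert fibration. An \emph{anchor} is a pair $(D,\kappa)$. Here $D\subset F$ is an interior disk, or a half-disk at the boundary, without cone points, and $\kappa$ is an unoriented arc in the interior of $N$ that projects diffeomorphically onto a chord of $D$. Put $B=\overline{F\setminus D}$, with corners rounded, and $M=\pi^{-1}(B)$. Choose $J$ over $B\cap D$ so that it contains the ends of $\kappa$, and so that $\kappa$ is homotopic into $J$ within $\pi^{-1}(D)$, with fixed ends.

A knot $K$ is \emph{anchored} if $K\cap\pi^{-1}(D)=\kappa$. Then $K\cap M$ is a tangle with one arc, whose class we denote by $a$. Thus types and state sums are defined for generic anchored knots. The pattern records the direction in which $K$ traverses $\kappa$.

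Every generic knot becomes anchored after a fiber preserving isotopy of $N$, so anchoring creates no double points. If $D$ is a disk, move a small neighborhood of any simple point of $\pi(K)$ onto $D$. In this case $G$ is the fundamental group of the complement of a regular fiber. If $D$ is a half-disk, use a simple point that can be joined to $D\cap\p F$ without crossing $\pi(K)$. In this case $G=\pi_1(N)$.

\section{Invariants of knots in Seifert fibered spaces}
\subsection{The main theorem}

\begin{thm}\label{main}
Let $\pi:N\to F$ be a Seifert fibration with an anchor, and let $n\ge0$. An isotopy invariant of knots in $N$ has order $\le n$ if and only if its restriction to generic anchored knots is a state sum of degree $\le n$.
\end{thm}

This is deduced in Subsection~\ref{pfmain} from the next theorem, which is proved in Subsection~\ref{pftangles}.

\begin{thm}\label{tangles}
Every invariant of order $\le n$ of tangles in $M$ is a state sum of degree $\le n$.
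\end{thm}

\begin{emf}
Theorem~\ref{main} can be put in the form used in~\cite{T1}. Consider
$$U^n_K=\sum_{|A|\le n}\<K,A\>$$
in the free Abelian group on types. Let $H_n$ be the quotient of this group by the differences $U^n_K-U^n_{K'}$ for isotopic $K$ and $K'$. Then $U^n_K\in H_n$ is a \emph{universal invariant of order $\le n$}: it has order $\le n$, and every invariant of order $\le n$ is its image under a homomorphism $H_n\to\Lambda$. The proof computes this homomorphism recursively. We do not give a presentation of $H_n$ by local relations.

If $N$ and $F$ are oriented, the loops $\mu_v^\pm$ have the classes $g_va$ and $fg_v^{-1}$, in an order determined by $\eps_v$. So, up to sign, $S_K$ is the image of $U^1_K$ under the weight that is zero on the empty set and equals $\eps_v([g_va]-[fg_v^{-1}])$ on $\{v\}$.
\end{emf}

\subsection{An explicit series of invariants}

In this subsection $N$ and $F$ are oriented, so the fibers are oriented and $f$ is central in $\pi_1(N)$. No anchor is used.

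Call a loop \emph{vertical} if it is freely homotopic into a regular or exceptional fiber. Let $\Omega$ be the set of free homotopy classes of non-vertical loops. The free Abelian group $\Z[\Omega^{n+1}]$ is a module over $\Z[x_0,\dots,x_n]$, where $x_i$ multiplies the $i$-th entry by $f$. Put $\Delta=\prod_{i<j}(x_i-x_j)$.

\begin{defin}[of $S^n_K$]
As in~\cite{T1}, to \emph{split} a generic knot at a double point $v$ is to join each incoming branch to the other outgoing branch by a positively oriented arc of $\pi^{-1}(v)$. In the projection one of the new strands turns left and the other turns right.

A set $A$ of $n$ double points is \emph{admissible} if splitting at all of them produces $n+1$ loops, none of them vertical. The number of loops is $n+1$ exactly when the chords of $A$ do not cross. The loops and the points of $A$ are then the vertices and the edges of a tree.

For a numbering $\mu_0,\dots,\mu_n$ of the loops, let $l(v)$ and $r(v)$ be the numbers of the loops that turn left and right at $v$. Put
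\begin{equation}\label{Sn}
S^n_K=\sum_{A}\ \sum_{\text{numberings}}\ \frac{\Delta}{\prod_{v\in A}(x_{l(v)}-x_{r(v)})}\ \bigl([\mu_0],\dots,[\mu_n]\bigr)\ \in\ \Z[\Omega^{n+1}],
\end{equation}
where $A$ runs over the admissible sets of $n$ points. The fraction is a polynomial, because the edges of a tree join distinct pairs of vertices.
\end{defin}

For $n=1$, taking the homology class of the first entry gives, up to sign, the part of $S_K$ that comes from the double points with non-vertical loops.

\begin{thm}\label{explicit}
$S^n_K$ is an isotopy invariant of order $\le n$. If the smoothing of a singular knot with $n$ double points consists of non-vertical loops $\gamma_0,\dots,\gamma_n$, then the alternating sum of $S^n$ over its resolutions is
\begin{equation}\label{symbol}
\pm\Delta\sum_{\sigma}\bigl([\gamma_{\sigma(0)}],\dots,[\gamma_{\sigma(n)}]\bigr),
\end{equation}
where $\sigma$ runs over all permutations. If $F$ is a closed hyperbolic orbifold, the order is exactly $n$.
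\end{thm}

The proof is in Subsection~\ref{pfexplicit}.

\subsection{Example: the Hopf fibration}

For $S^3\to S^2$ the manifold $M$ is a solid torus, so $a=f^{m_0}$ and $g_v=f^{m_v}$. These integers are affine functions of the gleams of the shadow, see~\cite[Subsection 3.3]{T1}. By a polynomial with values in $\Lambda$ we mean a $\Lambda$-linear combination of products of binomial coefficients in the variables.

\begin{thm}\label{hopf}
Every invariant of order $\le n$ of knots in $S^3$ has the form
$$V(K)=\sum_{|A|\le n}Q_{\Gamma(A)}\bigl(m_0,(m_v)_{v\in A}\bigr).$$
Here $\Gamma(A)$ consists of the pattern and the chord diagram of $A$ with the signs $\eps_v$. The finitely many $Q_\Gamma$ are polynomials of degree $\le2n$ that do not depend on the projection.
\end{thm}

The proof is in Subsection~\ref{pfhopf}.

\subsection{The removed fiber is necessary}

One would like to have labels in $\pi_1(N)$ for closed $F$ as well. This is impossible already in order one, however many double points are used.

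\begin{prop}\label{sharp}
Let $N$ and $F$ be oriented, and let the universal covering of the orbifold $F$ be a plane. Then some integer invariant of order one is not a state sum, of any degree, whose weight depends on $a$ and the $g_v$ only through their images in $\pi_1(N)$.
\end{prop}

The proof is in Subsection~\ref{pfsharp}.

\section{Wave fronts on surfaces and orbifolds}
\subsection{Definitions}

Let $F$ be a surface with cone points, orientable or not. Its space $N=ST^*F$ of cooriented contact elements is an oriented Seifert fibered manifold. It has a cooriented contact structure for which the fibers are Legendrian~\cite{T1}. The \emph{front} of a Legendrian knot is its cooriented projection. A front is \emph{generic} if it avoids the cone points and has only ordinary cusps and transverse double points.

Choose an anchor in which $D$ is a disk and $\kappa$ is Legendrian. Every generic front becomes anchored after an isotopy of $F$. The types $\<L,A\>$ of a generic anchored front $L$ are defined as before. A cusp is \emph{positive} if the coorienting vector of the lift of $L$ to $P$ turns counterclockwise there, and \emph{negative} otherwise. Let $2C^+$ and $2C^-$ be the numbers of positive and negative cusps.

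\subsection{State sums for fronts}

\begin{thm}\label{fronts}
Fix a component $\mathcal L$ of the space of Legendrian immersions of $S^1$ into $ST^*F$. An invariant $V$ of Legendrian knots in $\mathcal L$ has order $\le n$ if and only if there is a $\Lambda$-valued function $w$ such that
$$V(L)=\sum_{|A|\le n}w\bigl(\<L,A\>,C^+,C^-\bigr)$$
for all generic anchored fronts of knots in $\mathcal L$.
\end{thm}

Thus all finite order invariants of Arnold's type $J^+$ are state sums. The proof is in Subsection~\ref{pffronts}.

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma~\ref{flat}}

Choose a length element along the fibers for which the regular fibers have length one. This makes $M$ an orbifold circle bundle with structure group $O(2)$. The curvature of a connection is a $2$-form on $B$ with values in a flat real line bundle. It is exact, since the underlying surface of $B$ is homotopy equivalent to a graph. Hence there is a flat connection.

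The pull-back of $M$ to $P$ is therefore the product $P\times\R/\Z$, and $\tilde M=P\times\R$. Deck transformations preserve the horizontal leaves, the vertical lines and the length on these lines. So they have the stated form.\qed

\subsection{Proof of Theorem~\ref{tangles}}\label{pftangles}

We use induction on $n$, for all numbers of arcs at once. It starts at $n=-1$, where the invariant is zero. Let $V$ have order $\le n$, and let $T$ be generic.

\smallskip
\emph{Step 1. Tangles with the same projection.}
For $g\in G$ let $\nu(g)$ be the unique $h\in\<f\>g$ such that
$$0\le c_h<1\ \text{ if }s_h=1,\qquad 0<c_h\le1\ \text{ if }s_h=-1.$$
Put $\nu_v=\nu(g_v)$, and define $m_v\in\Z$ by $g_v=f^{m_v}\nu_v$.

Keep $p$ and the end values of $z$ fixed, and vary the function $z$. Put
$$d_v(z)=s_{\nu_v}z(v'')+c_{\nu_v}-z(v').$$
The curve $(p,z)$ covers an embedded tangle if and only if no $d_v(z)$ is an integer. By~\eqref{label}, the label of $v$ is $f^{j}\nu_v$ if and only if $-j<d_v(z)<1-j$.

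The points $v',v''$ are all distinct and interior. So for every integer vector $q=(q_v)$ the functions $z$ that give the labels $f^{q_v}\nu_v$ form a nonempty convex set. They define a tangle $T(q)$ up to isotopy, and $T=T(m)$.

\begin{lem}\label{normal}
The isotopy class of $T(0)$ depends only on the pattern and on $a_1,\dots,a_k$.
\end{lem}

\begin{proof}
Take two generic tangles with the same pattern and classes. Apply to one of them an isotopy that preserves the fibration and $J$, so that their projections agree near the ends. This does not change types. Since the classes are equal, the curves $p_0,p_1:I_k\to P$ now agree near the ends, and the end values of $z$ agree too.

Remove from $B$ a collar of $\p B$ so thin that the projections meet it only in $2k$ common disjoint end segments. The part of $P$ over the rest of $B$ is simply connected. Hence there is a homotopy $p_u$, $0\le u\le1$, which is fixed near the end segments and keeps the remaining parts of the arcs off the collar. The curves $p_u$ need not be immersed, and they may pass over cone points.

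Let $I'\subset I_k$ parametrize these remaining parts. Put $z(t)=\delta t$ on $I'$, and extend $z$ to $I_k$ with the prescribed end values. We claim that for small $\delta>0$ each $(p_u,z)$ covers an embedded tangle.

It is an immersion, because $\dot z\ne0$ on $I'$ and $\dot p_u\ne0$ elsewhere. The end segments take part in no intersections, even in the projection. Suppose that
$$g(p_u(t_2),\delta t_2)=(p_u(t_1),\delta t_1),\qquad t_1,t_2\in I'.$$
The homotopy has compact image and $G/\<f\>$ acts properly. So $g$ lies in a finite union of cosets of $\<f\>$, which does not depend on $u$ or $\delta$. On this union the nonzero values of $|c_g|$ are bounded away from zero. But $|c_g|=\delta|t_1-s_gt_2|\le4k\delta$. So for small $\delta$ we get $t_1=s_gt_2$. Both parameters are positive, hence $t_1=t_2$. This proves the claim.

For $u=0,1$ we have $d_v(z)=c_{\nu_v}+\delta(s_{\nu_v}v''-v')$. By the choice of $\nu$, this lies in $(0,1)$ for small $\delta$. So our isotopy joins the two tangles $T(0)$.
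\end{proof}

\emph{Step 2. A path from $T(0)$ to $T$.}
Order the double points by their first preimages. Let $m^{v,j}$ be the vector with the coordinates $m_u$ for $u<v$, $j$ for $u=v$, and $0$ for $u>v$. Then
\begin{equation}\label{telescope}
V(T)=V(T(0))+\sum_v\ \sum_{j=0}^{m_v-1}\Bigl(V(T(m^{v,j+1}))-V(T(m^{v,j}))\Bigr),
\end{equation}
where for $m_v<0$ the inner sum means $-\sum_{j=m_v}^{-1}$.

The two tangles in one term are the resolutions of a singular tangle $X=X_{v,j}$ with $d_v=-j$. Its only singular point lies over $v$, and
$$h\tilde X(v'')=\tilde X(v'),\qquad h=f^j\nu_v.$$
Pushing the second branch below the first gives $T(m^{v,j+1})$, and pushing it above gives $T(m^{v,j})$.

\smallskip
\emph{Step 3. Moving the singular point to the boundary.}
Let $\beta$ be the part of $X$ that runs from the start of the arc containing $v'$ to $X(v')$. It is embedded, since $v'<v''$. Prolong $\beta$ slightly and take a thin embedded strip along it. Choose the strip transverse to the fibers, with one short side in $J$, and containing a small piece of the second branch at the singular point.

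Within the strip, pull the second branch back along $\beta$ as a finger, until the singular point is close to $J$. Remove the tip of the finger and let its two sides end on $J$. If $v''$ lies on the $l$-th arc, this arc is cut in two. Give the two parts the numbers $l$ and $l+1$, and shift the later numbers. We obtain a generic tangle $X^\#$ with $k+1$ arcs.

Now let $Y$ be any tangle in which the end of the $l$-th arc and the start of the $(l+1)$-st are separated on $J$ by exactly one other end. Join them by a short arc near $J$ passing below, or above, the arc between them. Call the results $Y_-$ and $Y_+$, and put
$$W_l(Y)=V(Y_-)-V(Y_+).$$
On all other tangles put $W_l=0$. Then $W_l$ is an isotopy invariant of order $\le n-1$. By induction it is a state sum of degree $\le n-1$ with some weight $w_l$. Since the strip is transverse to the fibers, the finger move preserves the meaning of below and above. Hence
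\begin{equation}\label{jump}
V(T(m^{v,j+1}))-V(T(m^{v,j}))=W_l(X^\#)=\sum_{|C|\le n-1}w_l\<X^\#,C\>.
\end{equation}

\emph{Step 4. The types of $X^\#$.}
In the projection, $\pi(\beta)$ has been replaced by three parallel copies. The point $v$ disappears. Any other double point $u$ has $1$, $3$ or $9$ \emph{descendants}, according as $0$, $1$ or $2$ of its branches lie on $\beta$. There are no further double points. For a set $A'$ of double points not containing $v$, let $A'^\#$ be the set of their descendants.

We claim that the type $\<X^\#,A'^\#\>$, together with the map $A'^\#\to A'$, is determined by $j$ and by the type $\<T,A'\cup\{v\}\>$ with the chord $v$ marked. These data give $h$ and $l$. They also give the label $\bar g_u$ in $X$ of each $u\in A'$, which is $g_u$ for $u<v$ and $\nu(g_u)$ for $u>v$. We go through the parts of the type.

\emph{The pattern.} The two new ends are the neighbors of the start of $\beta$. The sign $\eps_v$ tells on which side of the lift $\tilde\beta$ the backward copy runs, and so it fixes their order.

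\emph{The classes.} The lift of the new $l$-th arc is the old lift up to $v''$, followed by a backward copy of $h^{-1}\tilde\beta$. The lift of the $(l+1)$-st arc is a copy of $\tilde\beta$, followed by the $h$-translate of the rest of the old lift. So their classes are $h^{-1}$ and $ha_l$. The other lifts do not change. In particular, every piece of the new lift is a copy of a piece of $\tilde X$, with known direction, translated by a known element of $\{1,h,h^{-1}\}$.

\emph{The chord diagram.} Along each piece, the new chord ends that come from different old chord ends occur in the old order. This order is reversed on the backward copy. It remains to know in which order a branch through $u$ meets the three copies of $\pi(\beta)$. This is fixed by $\eps_u$, by $\eps_v$, by the direction of the branch, and by whether $\bar g_u$ preserves the orientation of $P$.

\emph{The labels.} Suppose the branches of a descendant of $u$ are lifted near $b\tilde X(u')$ and $e\tilde X(u'')$, where $b,e\in\{1,h,h^{-1}\}$. If they occur in this order, then by~\eqref{label} the label is
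$$g=b\bar g_ue^{-1}\ \text{ if }s_b=1,\qquad g=fb\bar g_ue^{-1}\ \text{ if }s_b=-1.$$
The sign is $\eps_u$, changed once for each backward branch and once if $b$ reverses the orientation of $P$. If the branches occur in the other order, $g$ is replaced by $fg^{-1}$ when $s_g=1$ and by $g^{-1}$ when $s_g=-1$. The sign then changes once more exactly when $g$ preserves the orientation of $P$. This proves the claim.

\smallskip
\emph{Step 5. The weight.}
Put $w\<T,\emptyset\>=V(T(0))$. For $A\ne\emptyset$ put
$$w\<T,A\>=\sum_{v\in A}\ \sum_{j=0}^{m_v-1}\ \sum_C w_l\<X_{v,j}^\#,C\>.$$
Here $l$ is the number of the arc containing $v''$, and $C$ runs over the subsets of $(A\setminus\{v\})^\#$ that have at most $n-1$ elements and map onto $A\setminus\{v\}$.

By Lemma~\ref{normal} and Step 4, these expressions depend only on the type. They vanish for $|A|>n$. Substituting~\eqref{jump} in~\eqref{telescope} gives $V(T)=\sum_{|A|\le n}w\<T,A\>$.\qed

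\subsection{Proof of Theorem~\ref{main}}\label{pfmain}

Let $V$ have order $\le n$. Given a tangle with one arc, slide its ends along $J$ to those of $\kappa$, add $\kappa$, and evaluate $V$. Assign zero to all other tangles. This is a tangle invariant of order $\le n$, and Theorem~\ref{tangles} applies.

Conversely, let an invariant $V$ be a state sum of degree $\le n$. Move a singular knot with $n+1$ singular points so that it is anchored and has a generic projection. Resolve the singular points by small shifts along the fibers. All resolutions have the same projection, and the choice at a singular point $x$ affects only the label of $\pi(x)$. A set $A$ with $|A|\le n$ misses some $\pi(x)$, so its contributions to the alternating sum cancel.\qed

\subsection{Proof of Theorem~\ref{explicit}}\label{pfexplicit}

As in~\cite{T1}, four elementary isotopies have to be considered.

\smallskip
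\emph{Birth of a small loop, and passage through an exceptional fiber.}
Each of these takes place in a fibered solid torus that meets $K$ in one arc. Suppose a set with non-crossing chords contains a double point of this arc. An innermost such chord cuts off a loop lying in the solid torus, and this loop is vertical. So admissible sets avoid these double points, and their loops change only by a homotopy.

\smallskip
\emph{Self-tangency.}
Let $u$ and $v$ be the new double points. No admissible set contains both. Indeed, their chords cross if the branches have the same direction, and otherwise the bigon gives a vertical loop. Replacing $u$ by $v$ in a set gives homotopic loops and exchanges left and right at this point. So the new terms cancel in pairs.

\smallskip
\emph{Triple point.}
Over a small disk we may take the three branches to be horizontal, at distinct heights $z_1,z_2,z_3\in\R/\Z$, and to project to straight lines. Let $e_i$ be their direction vectors and $v_{ij}$ their intersection points. Write $[\,,]$ for the determinant, and let $\sigma_{ij}$ be the sign of $[e_i,e_j]$.

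Sets with at most one of the $v_{ij}$ give the same terms before and after the move. A set with all three is not admissible. Either the splitting produces a closed loop over the disk, which is vertical, or the tree would have three edges on at most three vertices.

Consider the sets with exactly two of these points. Write them as $v_{ij},v_{jk}$, where $v_{ij}$ comes first along branch $j$. Each of the six orderings $(i,j,k)$ occurs exactly once, either before or after the move. Put $\theta_{ijk}=1$ if it occurs after the move, and $\theta_{ijk}=-1$ otherwise.

The splitting joins entrances to exits by the rule $j\to i$, $i\to k$, $k\to j$. This rule is the same for the three cyclic shifts of $(i,j,k)$. The strands entering along $j$ and $k$ each contain one positive arc of a fiber. The strand entering along $i$ contains the arcs from $z_i$ to $z_j$ and from $z_j$ to $z_k$. Together these equal the positive arc from $z_i$ to $z_k$ multiplied by $f^\eta$, where $\eta\in\{0,1\}$ depends only on the cyclic order of $z_i,z_j,z_k$.

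Fix the rest of the set. Then the three cyclic shifts are admissible simultaneously, and in that case the three strands lie on different loops. Fix a numbering, and let $y_i$ be the variable of the loop entering along branch $i$. The denominators at $v_{ij}$ and $v_{jk}$ are $\sigma_{ij}(y_i-y_j)$ and $\sigma_{jk}(y_i-y_k)$. So the three shifts contribute to the change of $S^n_K$ a common factor times
\begin{equation}\label{three}
\sum_{\text{cyclic}}\theta_{ijk}\sigma_{ij}\sigma_{jk}\,\frac{y_i^\eta}{(y_i-y_j)(y_i-y_k)}.
\end{equation}

Let the lines after the move be $[e_i,\cdot\,]=c_i$. Write $v_{jk}-v_{ij}=\lambda e_j$, so that $\theta_{ijk}$ is the sign of $\lambda$. The identity $[e_j,e_k]e_i+[e_k,e_i]e_j+[e_i,e_j]e_k=0$ gives
$$\lambda[e_i,e_j][e_j,e_k]=-\bigl(c_i[e_j,e_k]+c_j[e_k,e_i]+c_k[e_i,e_j]\bigr).$$
The right side is cyclically symmetric, so the three signs in~\eqref{three} are equal. By Lagrange interpolation,
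$$\sum_{\text{cyclic}}\frac{y_i^\eta}{(y_i-y_j)(y_i-y_k)}=0\qquad(\eta=0,1).$$
Thus the three contributions are obtained by applying three polynomials with zero sum to one element of $\Omega^{n+1}$. This proves invariance.

\smallskip
\emph{The order.}
Resolve singular points along the fibers, as in Subsection~\ref{pfmain}. Only the sets containing the projections of all singular points survive in the alternating sum. So the order is at most $n$.

At a singular point, the splitting of one resolution differs from the smoothing by a factor $f$ in the left loop. For the other resolution the factor is in the right loop. The difference is $\pm(x_{l(v)}-x_{r(v)})$, which cancels the denominator in~\eqref{Sn}. This gives~\eqref{symbol}.

Let $F$ be closed and hyperbolic, and let $\gamma\in\pi_1(N)$ project to an element of infinite order of the orbifold group. Then $\gamma$ is not vertical. The centralizer of its projection is cyclic, so the preimage of this centralizer in $\pi_1(N)$ is Abelian. Since $f$ has infinite order, the elements $\gamma f^j$ are pairwise non-conjugate. Hence~\eqref{symbol} is nonzero for $\gamma_0=\dots=\gamma_n=\gamma$.\qed

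\subsection{Proof of Theorem~\ref{hopf}}\label{pfhopf}

We use the following theorem of Goussarov \cite{Go,BN}. Suppose that each of $2n+1$ disjoint arcs of a knot in $S^3$ is given a detour, that is, another arc with the same ends. Suppose that the detours are otherwise disjoint from the knot and from each other. Then the alternating sum of an invariant of order $\le n$ over the $2^{2n+1}$ resulting knots is zero.

Fix a projection. By Step 1 of Subsection~\ref{pftangles}, $V$ becomes a function of the vector $y=(m_0,(m_v))$, which ranges over a whole integer lattice. A full turn along the fiber, inserted near a parameter $t$, is a detour. It raises $m_0$ by one and lowers by one those $m_v$ with $v'<t<v''$. These shifts generate the lattice, and any $2n+1$ of them can be made at distinct places. So all differences of $V$ of order $2n+1$ vanish. By Newton's formula $V=\Pi V$, where
$$(\Pi\phi)(y)=\sum_{|\alpha|\le2n}\binom y\alpha(\nabla^\alpha\phi)(0)$$
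and $\nabla^\alpha$ is the iterated forward difference.

Apply $\Pi$ term by term to the state sum of Theorem~\ref{main}. The term of $A$ is a function of $m_0$ and $(m_v)_{v\in A}$ that depends only on $\Gamma(A)$. Its image under $\Pi$ is a polynomial of degree $\le2n$ in the same variables, and it also depends only on $\Gamma(A)$.\qed

\subsection{Proof of Proposition~\ref{sharp}}\label{pfsharp}

The pull-back of $N$ to the plane is $\R^2\times S^1$. A knot $K$ of class $f^2$ lifts to it, uniquely up to deck transformations. These are bundle automorphisms preserving the orientations of the base and of the fiber, so they are isotopic to the identity.

The preimage of the lift in the double covering of $\R^2\times S^1$ has two components. Let $V(K)$ be their linking number under a standard embedding of this solid torus in $\R^3$. Put $V=0$ on the other homotopy classes. A crossing change alters $V$ by $\pm2$ if the two loops of the singular knot are odd powers of $f$, with the sign given by the direction of the change. Otherwise it does not alter $V$. So $V$ has order one.

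In a product chart $\C\times S^1$ of $N$ consider the knots $K_\pm(t)=(e^{\pm it},e^{2it})$. They are the closed two-strand braids with one crossing, of opposite signs. So $V$ takes the values $1$ and $-1$ on them. Their projections have no double points. They can be anchored with the same pattern, and for both of them $a$ maps to $f^2\in\pi_1(N)$. Hence every state sum of the kind in the statement takes equal values on $K_+$ and $K_-$.\qed

\subsection{Proof of Theorem~\ref{fronts}}\label{pffronts}

Suppose first that $V$ is given by such a sum. A singular Legendrian knot with $n+1$ double points can be moved so that its front is anchored and is generic except for $n+1$ ordinary self-tangencies. Near each of them one resolution has two double points and the other has none. The cusps and all other labels are unaffected. A set of at most $n$ double points avoids the neighborhood of some self-tangency, so the alternating sum cancels.

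Now let $V$ have order $\le n$. We use the following theorem of Tchernov~\cite{T3}. If a cooriented contact structure has torsion Euler class, then every $\Lambda$-valued invariant of order $\le n$ of Legendrian knots in $\mathcal L$ extends to an invariant of order $\le n$ of framed knots in the component of framed curves containing $\mathcal L$.

Our contact planes contain the line field tangent to the fibers. Reflection in this line reverses their orientation, so twice the Euler class is zero. We may therefore regard $V$ as an invariant of framed knots, equal to zero on the other components.

\smallskip
\emph{Step 1. Removing the framing.}
Give $\kappa$ its contact framing. Consider framed tangles $T$ with one arc whose framings match that of $\kappa$ at the ends. Let $r(T)$ be the number of right-handed turns that the framing makes along $\tilde T$ relative to the vertical direction. Let $\ell(T)$ be the sum of $r(T)$ and the writhe of the diagram of $\tilde T$ on $P$.

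This is the self-linking number of $\tilde T$ in $P\times\R$, and it is invariant under framed isotopy. It classifies the framings of $T$, and it ranges over a coset of $\Z$ determined by the pattern and by $a$. Write $V(T,\ell)$ for the value of $V$ on the closure. For $\tau$ in this coset put
$$V_{i,\tau}(T)=\sum_{q=0}^i(-1)^{i-q}\binom iq V(T,\tau+2q),$$
and put $V_{i,\tau}(T)=0$ for other $\tau$. This is an invariant of unframed tangles. We claim that it has order $\le n-i$, and in particular that it vanishes for $i=n+1$.

Let $E$ be the operation of adding two turns to the framing. The operation $E-1$ amounts to inserting a small singular kink and taking the difference of its resolutions. Let $R_x^\pm$ be the resolutions of a singular point $x$ of a framed arc $X$. The value of $\ell$ for $R_x^+$ exceeds that for $R_x^-$ by $2e_x$, where $e_x=1$ if $x$ lifts to a singular point of $\tilde X$, and $e_x=0$ otherwise. So, for a suitable framing of $X$, the alternating sum of $V_{i,\tau}$ over the resolutions is the value of $V$ on
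$$(E-1)^i\prod_x\bigl(R_x^+-E^{e_x}R_x^-\bigr)X=(E-1)^i\prod_x\Bigl((R_x^+-R_x^-)-e_x(E-1)R_x^-\Bigr)X.$$
If $X$ has $n+1-i$ singular points, each term of the expansion is, up to sign, the alternating sum for a framed arc with $n+1$ singular points. The claim follows.

Newton's formula now gives, for all $b\in\Z$,
\begin{equation}\label{newton}
V(T,\tau+2b)=\sum_{i=0}^n\binom bi V_{i,\tau}(T).
\end{equation}

\emph{Step 2. A state sum for framed knots.}
The crossings of $\tilde T$ on $P$ are the double points with $g_v=f^m$ for some $m$. By~\eqref{label}, the first branch is the upper one exactly when $m\ge1$. So the local writhe is $\eps_v$ for $m\ge1$ and $-\eps_v$ for $m\le0$. Thus $\ell(T)=\tau(T)+2b(T)$, where
$$b(T)=\sum_{g_v\in\{f,f^2,\dots\}}\eps_v,\qquad \tau(T)=r(T)-\sum_{g_v\in\<f\>}\eps_v.$$

The number $\binom{b(T)}i$ is the coefficient of $y^i$ in $\prod(1+y)^{\eps_v}$, the product being taken over the points counted in $b(T)$. So it is an integer state sum of degree $\le i$. By Theorem~\ref{tangles} and~\ref{product}, for each fixed $\tau$ the right side of~\eqref{newton} with $b=b(T)$ is a state sum of degree $\le n$. Denote its weight by $w_\tau$. Then every generic framed $T$ satisfies
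\begin{equation}\label{framed}
V(T)=\sum_{|A|\le n}w_{\tau(T)}\<T,A\>.
\end{equation}

\emph{Step 3. The number $\tau$ for a front.}
Perturb the Legendrian knot near each cusp so that the cusp $(t^2,t^3)$ becomes the simple smooth arc $(t^2,t^3+\delta t)$, $\delta>0$. This gives a generic framed knot with the same types. In view of~\eqref{framed}, it remains to show that its number $\tau$ depends only on the pattern, $a$, $C^+$ and $C^-$.

Away from the cusps the contact plane is spanned by the tangent to the knot and the vertical direction. So only the cusps contribute to $r$. Two cusps of the same sign differ by an orientation preserving local diffeomorphism of $P$ and possibly by the fiberwise antipodal map. Both preserve the contact planes, the fibers and the orientation. So cusps of the same sign contribute equally, and $r$ is a function of $C^+$ and $C^-$.

The sum $\sum_{g_v\in\<f\>}\eps_v$ is the signed number of self-intersections of the immersed arc $p$ in $P$. It is preserved by regular homotopies fixed near the ends. By the Whitney--Smale classification~\cite{Sm}, the regular homotopy class of $p$ is determined by the homotopy class of the path of its tangent directions.

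The path of coorienting directions is covered by $\tilde T$ in the universal covering $\tilde M$ of $ST^*P$. So its homotopy class is determined by the pattern and by $a$. Relative to it, the tangent makes a clockwise half-turn at each positive cusp and a counterclockwise half-turn at each negative one. Hence the sum also depends only on the pattern, $a$, $C^+$ and $C^-$.\qed

\end{document}
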